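# Slow and fast flavor pendulums without symmetry: Reciprocity and solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flavor pendulum of a continuous neutrino gas is known for the isotropic slow system, the axisymmetric fast system, and their Lorentz boosts. We extend the reciprocity between these cases to the two-flavor kinetic equation in 3+1 dimensions, with any energy spectrum, any continuous angle distribution, and a uniform matter current. We find all traveling waves in which the modes follow a common pendulum. A normal mode with complex shifted wave vector $k=p+iq$ continues to a pendulum soliton if and only if its polarization four-vector is along $q$ or, for massless neutrinos, along a real combination of $p$ and $q$. We prove that this condition is met on open sets of distributions. They contain every smooth fast distribution with a simple crossing on a circle, subject to one inequality, every nondegenerate slow pendulum, and sufficiently dense charge-symmetric gases with arbitrary anisotropy and either mass ordering. Exact pendular flavor conversion therefore does not require axial symmetry in any frame.

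## I. INTRODUCTION

Neutrino-neutrino refraction [1] makes flavor evolution nonlinear, yet a continuum of modes can move together like one gyroscopic pendulum. This behavior was first found in the isotropic gas with mass splitting [2–4] and later in the axisymmetric gas without it [5]. Fiorillo and Raffelt showed that these slow and fast systems are reciprocal to each other and have analogous Lax vectors [6], a tool developed for the BCS problem [7]. They then used Lorentz boosts to obtain moving fast solitons [8].

Symmetry has seemed essential. A small anisotropy decoheres the homogeneous slow pendulum [9]. Xiong, Wu, and Qian traced pendular motion to eigenfunctions that lie on a circle through the origin of the complex plane, and found numerically that it fails in their multi-angle slow and axial-symmetry-breaking examples [10]. For the single-wave solutions of Ref. [11], the two-beam pendulum does not extend to a continuum [12,13]. Precession solutions have been formulated without isotropy [14], but their flavor content is constant. Reference [12] leaves open whether regular space-time solutions exist for an angle distribution that no boost makes axisymmetric.

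We show that they do, and that they can also accommodate masses and anisotropy together. Our starting point is the collisionless mean-field equation of motion (EOM)

$$
v\cdot\partial\,\mathbf P_{\omega,v}=\big[(\omega+v\cdot\Lambda)\mathbf B+v_\mu\mathbf P^\mu\big]\times\mathbf P_{\omega,v},
\qquad
\mathbf P^\mu=\int_{\omega,v}v^\mu\,\mathbf P_{\omega,v}.
\tag{1}
$$

Here $v^\mu=(1,\vec v)$ with $|\vec v|=1$, the metric is $(+,-,-,-)$, and $\Lambda^\mu$ is a constant matter potential. We use the flavor isospin convention, absorb $\sqrt2G_{\rm F}$ in the Bloch vectors, and neglect the mixing angle, so that the unit vector $\mathbf B$ defines the $z$-direction. The symbol $\int_{\omega,v}$ combines the solid-angle integral with a sum or integral over vacuum frequencies $\omega$. All distributions are integrable functions, so there are no $\delta$-function beams. If only one frequency is occupied, we absorb it in $\Lambda^0$, set $\omega=0$, and call the gas massless.

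The pendulum, its Lax vector, and its soliton profile are taken from Refs. [4,6–8,10,13]. What we add is a classification of their embeddings in Eq. (1) and proofs that embeddings exist without symmetry.

In Sec. II we construct all pendulum waves. In Sec. III we reduce the soliton problem to a condition on a linear normal mode, which we solve in Sec. IV. We conclude in Sec. V. Three technical arguments are given in Apps. A–C.

## II. FAST–SLOW RECIPROCITY WITHOUT SYMMETRY

### A. Traveling Waves

We combine the ansatz of Ref. [8] with that of Ref. [11] and write

$$
\mathbf P_{\omega,v}(X)=\mathcal R(K\cdot X)\,\mathbf S_{\omega,v}(\xi),\qquad \xi=q\cdot X .
\tag{2}
$$

Here $X=(t,\vec r)$, the four-vectors $K$ and $q\ne0$ are real, and $\mathcal R(\phi)$ is a rotation around $\mathbf B$. The flavor content depends only on $\xi$. Dropping mode labels and denoting $d/d\xi$ by a prime, Eq. (1) becomes

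$$
x\,\mathbf S'=\mathbf h\times\mathbf S,\qquad x=v\cdot q,\qquad
\mathbf h=[\omega+v\cdot(\Lambda-K)]\mathbf B+v_\mu\mathbf S^\mu .
\tag{3}
$$

Let $\mathbf R(\xi)$ and $\mathbf J(\xi)$ be the radius vector and angular momentum of a pendulum,

$$
\mathbf R'=\mathbf J\times\mathbf R,\qquad \mathbf J'=\mathbf B\times\mathbf R,
\tag{4}
$$

with $\mathbf B,\mathbf J,\mathbf R$ linearly independent at some $\xi$. We call a solution a *pendulum wave* if

$$
\mathbf S=\alpha\mathbf B+\beta\mathbf J+\gamma\mathbf R,
\tag{5}
$$

where the coefficients are integrable functions of $(\omega,\vec v)$ alone, and $\beta$ and $\gamma$ do not both vanish almost everywhere. This is the two-mode coherence of Refs. [4,13].

### B. Embedding the Pendulum

For real $w_1,w_2$ we use the Lax vector in the homogeneous form

$$
\mathbf L=w_1^2\,\mathbf B-w_1w_2\,\mathbf J+w_2^2\,\mathbf R .
\tag{6}
$$

Since $\mathbf L'=-w_1w_2\,\mathbf B\times\mathbf R+w_2^2\,\mathbf J\times\mathbf R$, it obeys two precession equations,

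$$
w_2\mathbf L'=(w_2\mathbf J-w_1\mathbf B)\times\mathbf L,
\qquad
w_1\mathbf L'=w_2\mathbf R\times\mathbf L .
\tag{7}
$$

The first has the slow form and the second the fast form, which expresses the reciprocity of Ref. [6]. The length $|\mathbf L|$ is conserved and is nonzero unless $w_1=w_2=0$.

We now choose a complex four-vector $k=p+iq$ and an angle $\chi$, with $\chi=0$ unless the gas is massless. We assign to each mode the parameters

$$
w_1+iw_2=e^{i\chi}(v\cdot k-\omega),\qquad a=\operatorname{Im}(e^{i\chi}k),
\tag{8}
$$

and require $a\neq0$. Then $w_2=v\cdot a$ and $x=w_2\cos\chi-w_1\sin\chi$. Combining the two Eqs. (7) gives

$$
x\,\mathbf L'=\big[\cos\chi\,(w_2\mathbf J-w_1\mathbf B)-\sin\chi\,w_2\mathbf R\big]\times\mathbf L .
\tag{9}
$$

For any signed spectrum $G(\omega,\vec v)$, the Bloch vectors

$$
\mathbf S=G\,\mathbf L/|\mathbf L|
\tag{10}
$$

therefore solve Eq. (3) if $\mathbf h$ equals the bracket in Eq. (9). Matching the coefficients of $\mathbf J$ and $\mathbf R$ gives the real and imaginary parts of

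$$
e^{-i\chi}a^\mu+\int_{\omega,v}G\,v^\mu\,\frac{w_2(w_1-iw_2)}{|\mathbf L|}=0 .
\tag{11}
$$

The coefficient of $\mathbf B$ imposes no constraint, because it only fixes

$$
K^\mu=\Lambda^\mu+\cos\chi\,\operatorname{Re}(e^{i\chi}k^\mu)+\int_{\omega,v}G\,v^\mu\frac{w_1^2}{|\mathbf L|}.
\tag{12}
$$

We call the wave slow if $\chi=0$ and fast if $0<\chi<\pi$.

### C. How Many Types of Pendulum Wave?

To see that there are no other possibilities, we take any pendulum wave and write $\mathbf h=h_B\mathbf B+h_J\mathbf J+h_R\mathbf R$. The coefficients

$$
h_J=v_\mu\int_{\omega,v}\beta\,v^\mu,\qquad h_R=v_\mu\int_{\omega,v}\gamma\,v^\mu,\qquad h_B-\omega
$$

are linear forms in $v$ that do not depend on $\omega$. The three cross products of $\mathbf B,\mathbf J,\mathbf R$ are independent at some $\xi$, so Eq. (3) is equivalent to

$$
h_B\beta=h_J\alpha,\qquad h_B\gamma-h_R\alpha=x\beta,\qquad (h_J-x)\gamma=h_R\beta .
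\tag{13}
$$

The determinant of this system for $(\alpha,\beta,\gamma)$ is, up to sign, $xF$ with

$$
F=h_J(h_J-x)-h_Bh_R .
$$

Because $x\ne0$ for almost every direction, $F=0$ for almost every occupied mode.

We fix an occupied frequency and write it as $\omega v^0$, so that $F$ is a quadratic form in four variables. It vanishes on a set of directions with positive solid angle and hence, by analyticity, on the whole light cone. This implies $F=Cv^2$ with a constant $C$. However, $F$ also vanishes on the subspace $h_J=h_R=0$, which has dimension at least two and thus contains a spacelike vector. Therefore $C=0$, and

$$
h_J(h_J-x)=h_Bh_R
\tag{14}
$$

is an identity between polynomials in $v$. There are two cases.

First suppose $h_R\equiv0$. Then either $h_J\equiv0$ or $h_J\equiv x$. In the former case Eq. (13) gives $\beta=\gamma=0$, which was excluded. In the latter, $\mathbf h$ is the bracket of Eq. (9) with $\chi=0$, $w_2=x$, and $w_1=-h_B$.

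Next suppose $h_R\not\equiv0$. Equation (14) can then hold for only one $\omega$, so the gas is massless. Moreover, $h_R$ must divide $h_J$ or $h_J-x$. If $h_J-x=\kappa h_R$, the last of Eqs. (13) gives $\beta=\kappa\gamma$ almost everywhere. Integration then gives $h_J=\kappa h_R$ and so $x\equiv0$, a contradiction.

We are left with $h_J=-h_R\cot\chi$ for some $0<\chi<\pi$. We define linear forms $w_{1,2}$ by $h_R=-w_2\sin\chi$ and $x=w_2\cos\chi-w_1\sin\chi$, and these determine $k$ through Eq. (8). Equation (14) gives $h_B=-w_1\cos\chi$, so $\mathbf h$ is again the bracket of Eq. (9).

For almost every mode, the system (13) has a nonzero minor, $x^2$ in the first case and $h_R^2$ in the second. Its only solution is thus $\mathbf S\propto\mathbf L$, and we have shown the following.

**Result 1.** *The pendulum waves of Eq. (1) are exactly those given by Eqs. (8) and (10)–(12). If more than one vacuum frequency is occupied, only the slow type occurs.*

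## III. SOLITONS AND NORMAL MODES

### A. Soliton Criterion

By a *soliton* we mean a pendulum wave for which $J^+=J^x+iJ^y$ and $R^+=R^x+iR^y$ vanish as $\xi\to-\infty$.

We first normalize the pendulum. For any $\kappa$, the vectors $\mathbf J+2\kappa\mathbf B$ and $\mathbf R+\kappa\mathbf J+\kappa^2\mathbf B$, rotated by $\mathcal R(\kappa\xi)$, again obey Eq. (4). The rotation is absorbed by $K\to K-\kappa q$, so we may set the conserved $J^z$ to zero.

With $\psi=J^+$, Eq. (4) then reads $R^+=-i\psi'$ and $\psi''=R^z\psi$, where $R^z+|\psi|^2/2=E$ is constant. The conserved $\operatorname{Im}(\psi^*\psi')$ vanishes, so $\psi$ can be taken real, and $\psi'^2=E\psi^2-\psi^4/4$. A nontrivial solution needs $E>0$, and rescaling $q$, $\mathbf J$, and $\mathbf R$ makes $E=1$. Up to a shift of $\xi$, we obtain the familiar profile

$$
J^+=2\operatorname{sech}\xi,\qquad R^+=2i\operatorname{sech}\xi\tanh\xi,\qquad R^z=1-2\operatorname{sech}^2\xi .
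$$

The asymptotic values show that $|\mathbf L|=w_1^2+w_2^2$ and $\mathbf S\to G\mathbf B$. Thus $G$ is the flavor spectrum far from the soliton, and Eq. (11) becomes

$$
a^\mu+\int_{\omega,v}G\,v^\mu\,\frac{v\cdot a}{v\cdot k-\omega}=0 .
\tag{15}
$$

This is the standard normal-mode equation [15] for the shifted wave vector $k$ and the polarization $a$. The fraction in the integrand has modulus at most one, so no pole prescription is needed.

**Result 2.** *A flavor-diagonal gas $G$ has a soliton if and only if Eq. (15) holds for some $k=p+iq$ with $q\ne0$ and either $a=q$ or, for a massless gas, $a=q\cos\chi+p\sin\chi\neq0$. The soliton is*

$$
\begin{aligned}
P^z&=G\,\big(1-2\sin^2\theta\,\operatorname{sech}^2\xi\big),\\
P^x+iP^y&=2G\sin\theta\,(i\sin\theta\tanh\xi-\cos\theta)\operatorname{sech}\xi\;e^{iK\cdot X},
\end{aligned}
\tag{16}
$$

*where $\theta=\chi+\arg(v\cdot k-\omega)$, $K=p+\Lambda+D$, and $D^\mu=\int_{\omega,v}Gv^\mu$.*

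The expression for $K$ follows from Eq. (12) and the relation $\int_{\omega,v} Gv^\mu\sin^2\theta=-a^\mu\sin\chi$ contained in Eq. (11).

For $\xi\to-\infty$, $P^x-iP^y$ reduces to the normal mode with eigenfunction proportional to $G\sin\theta\,e^{-i\theta}$. The factor $\sin\theta\,e^{-i\theta}$ traces the circle of Ref. [10], so Result 2 is a covariant, necessary and sufficient form of that picture. A matter current only shifts $K$. The obstruction by matter found in Ref. [8] concerns waves without this space-time dependent phase.

### B. Soliton Speed

Contracting Eq. (15) with $k_\mu$ and separating real and imaginary parts, we find

$$
q^2=\int_{\omega,v}\omega\,G\sin^2\theta\quad(\chi=0),
\qquad
q\cdot a=(K-\Lambda)\cdot a=0\quad(\text{massless}).
\tag{17}
$$

For an excess of $\nu_e$ and $\bar\nu_e$, inverted mass ordering means $\omega G\ge0$, so $q$ is timelike and the soliton is superluminal. Normal ordering makes it subluminal. As in Ref. [8], no signal travels faster than light.

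In the massless axisymmetric case with $\vec q=0$ and $a$ along the axis, Eq. (17) fixes the longitudinal wave number to that of the matter term. This agrees with the absence of a single-wave pendulum at other wave numbers [12].

## IV. EXISTENCE OF SOLITONS

Equation (15) consists of eight real equations. There are eight unknowns $(p,q)$ in the slow case and nine $(p,q,\chi)$ in the fast case. This suggests that solitons need no tuning of $G$, as we now prove. We say that a soliton *persists* if one also exists for every distribution that is sufficiently close in the norm $\|G\|=\int_{\omega,v}|G|$. For fast solitons, the comparison is among massless gases.

### A. Fast System

We consider a massless gas whose lepton-number distribution has a simple zero on one circle of the sphere and is otherwise arbitrary,

$$
G(\vec v)=(v\cdot c)\,f(\vec v),\qquad c^2=-1,\qquad f>0\ \text{smooth}.
\tag{18}
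$$

The form $M^{\mu\nu}=\int d^2v\,f\,v^\mu v^\nu$ is positive definite, so a Lorentz transformation diagonalizes it. The mixed tensor $M^\mu{}_\nu$ has one positive eigenvalue $\rho$, with a timelike unit eigenvector $U$, and three negative eigenvalues.

For real unit vectors $A$ near $U$ and $\ell$ near $c$, and for $\epsilon>0$, we define

$$
\mathcal E^\mu(A,\ell,\epsilon)=\int d^2v\;G\,v^\mu\,\frac{v\cdot A}{v\cdot\ell+i\epsilon\,v\cdot A}.
\tag{19}
$$

Suppose $\mathcal E=\kappa A$ with a complex $\kappa\ne0$. Then $k=-\kappa(\ell+i\epsilon A)$ solves Eq. (15) with polarization along $A$. Choosing $\chi$ to make $e^{i\chi}\kappa$ real gives $a\propto A$, and $q\neq0$ because $\ell$ and $A$ are independent. Result 2 then provides a soliton.

At $\epsilon=0$ and $\ell=c$, the denominator cancels the zero of $G$, leaving $\mathcal E^\mu=M^{\mu\nu}A_\nu$. The condition is therefore solved by $A=U$ and $\kappa=\rho$. In App. A we continue this solution to $\epsilon>0$, with the following outcome.

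**Result 3.** *Every distribution of the form (18) with $D\cdot U\ne0$ has a soliton for each sufficiently small $\epsilon>0$, and each of these solitons persists. The inequality holds in particular whenever the lepton-number current $D$ is timelike.*

By Eq. (17), these solitons are static in the rest frame of $A$. Their maximal conversion probability is

$$
\sin^2\theta=\frac{\epsilon^2(v\cdot A)^2}{(v\cdot\ell)^2+\epsilon^2(v\cdot A)^2},
$$

which reaches one on the circle $v\cdot\ell=0$. Persistence means that the crossing need not be exactly circular.

An example is the difference of two maximum-entropy distributions, as used in moment-based crossing searches [16],

$$
G=N_1e^{\vec b_1\cdot\vec v}-N_2e^{\vec b_2\cdot\vec v},\qquad N_{1,2}>0.
\tag{20}
$$

Whenever it changes sign, it has the form (18) with $v\cdot c\propto\ln(N_1/N_2)+(\vec b_1-\vec b_2)\cdot\vec v$. For a sufficiently shallow crossing, $D$ is timelike. If $\vec b_1\times\vec b_2\ne0$, this gas is not axisymmetric in any Lorentz frame (App. C). Result 3 thus answers the question of Ref. [12].

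### B. Slow System with Weak Anisotropy

Slow solitons are the zeros, with $q\ne0$, of

$$
\mathcal F^\mu(p,q)=q^\mu+\int_{\omega,v}G\,v^\mu\frac{v\cdot q}{v\cdot k-\omega}.
\tag{21}
$$

For an isotropic gas $G_0$, let $I(\Omega)=\int_{\omega,v}G_0/(\Omega-\omega)$. An unstable root $\Omega=\Omega_{\rm R}+i\Gamma$ of $1+I=0$ provides the zero $k=(\Omega,\vec0)$, which is the usual pendulum. Using $I=-1$, writing $I'=dI/d\Omega$, and averaging $v^iv^j$ to $\delta^{ij}/3$, the variation of Eq. (21) is

$$
\delta\mathcal F^0=\Gamma I'\,\delta k^0,\qquad
\delta\vec{\mathcal F}=\tfrac13\big(4\,\delta\vec q-\Gamma I'\,\delta\vec k\big).
\tag{22}
$$

Because $\delta\vec q=\operatorname{Im}\delta\vec k$, this real-linear map is invertible precisely when

$$
I'\neq0\qquad\text{and}\qquad \operatorname{Im}(1/I')\ne\Gamma/4 .
\tag{23}
$$

Near this zero, $|v\cdot k-\omega|\ge\Gamma/2$ for all modes. Hence $\mathcal F$ is smooth in $(p,q)$ and, with its derivatives, changes by $O(\|G-G_0\|)$. The implicit function theorem applies.

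**Result 4.** *Every isotropic slow soliton that satisfies Eq. (23) persists, with a locally unique $k$, under arbitrary small changes of the energy and angle distribution.*

For two frequencies $\pm\omega_0$, one has $I'=2i\Gamma/(\Omega^2-\omega_0^2)$, and the only exception is $\Omega_{\rm R}^2=\omega_0^2+\Gamma^2/2$. The perturbed soliton generally has $\vec q\ne0$ and a spatially varying phase. It is not homogeneous, so there is no conflict with Ref. [9].

### C. Slow System with Arbitrary Anisotropy

The anisotropy need not be small. We consider a nonzero charge-symmetric spectrum with

$$
G(-\omega,\vec v)=-G(\omega,\vec v),\qquad \sigma\,\omega G\ge0,\qquad \int_{\omega,v}|G/\omega|<\infty,
\tag{24}
$$

where $\sigma=+1$ for inverted and $\sigma=-1$ for normal ordering. The dependence on energy and direction is otherwise unrestricted. We define

$$
T^{\mu\nu}=\int_{\omega,v}\frac{G}{\omega}\,v^\mu v^\nu .
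$$

Since $\sigma T$ is positive definite, $T^\mu{}_\nu$ has one eigenvalue of sign $\sigma$ and three of sign $-\sigma$. A degree argument, given in App. B, yields our last result.

**Result 5.** *If $\det(\delta^\mu_\nu-T^\mu{}_\nu)<0$, the gas (24) has a soliton, and it persists. For either ordering, this inequality holds once the overall density is large enough. For inverted ordering, it is also necessary.*

The density statement follows because $T$ scales with the density and has an odd number of positive eigenvalues. Persistence includes perturbations that break charge symmetry.

### D. Periodic Waves and Three Flavors

If the initial data of the pendulum are close to a point on the soliton orbit, $|\mathbf L|/(w_1^2+w_2^2)$ is a smooth function of $\theta$ that is close to one, with a small derivative. Equation (11) is then a small perturbation of Eq. (15). The implicit-function and degree arguments behind Results 3–5 therefore also provide waves in which the pendulum swings repeatedly, with $G$ the signed length of the Bloch vectors.

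All of these solutions also solve the three-flavor equations with diagonal mass and matter terms. A third flavor that starts unmixed stays unmixed, and the traceless part of the remaining $2\times2$ block obeys Eq. (1).

## V. CONCLUSIONS

The slow and fast pendulums exhaust the pendular traveling waves of a continuous neutrino gas. Neither needs a symmetric distribution. The role of the symmetry is taken over by the choice of $q$, $K$, and, in the fast case, the polarization, which together provide enough freedom to solve the eight self-consistency conditions. We have proved that solutions exist on open sets of distributions, including gases with no axial symmetry in any frame and gases with both mass splitting and strong anisotropy.

These are statements of existence and not of stability. The backgrounds are crossed and hence unstable to other modes [17]. We have not shown that every crossed distribution has a soliton, and our classification does not cover waves with more underlying degrees of freedom than one pendulum.

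## APPENDIX A: FAST SOLITONS NEAR THE CROSSING LINE

We solve $\mathcal E_\perp=0$, where $\mathcal E_\perp$ is the part of $\mathcal E$ orthogonal to $A$. These are six real equations for the six parameters in $A$ and $\ell$.

We first need regularity at $\epsilon=0$. A smooth cutoff splits $G$ into a part supported in a thin band around the crossing circle and a remainder. On the remainder, $v\cdot\ell$ stays away from zero, so its contribution is smooth. In the band, $\tau=v\cdot\ell/v\cdot A$ is a regular coordinate, and the contribution is

$$
\int d\tau\,\frac{H^\mu(\tau;A,\ell)}{\tau+i\epsilon}=-\int d\tau\;\partial_\tau H^\mu\,\ln(\tau+i\epsilon),
$$

with $H$ smooth and compactly supported in $\tau$. Thus $\mathcal E$ and its derivatives with respect to $A$ and $\ell$ extend continuously to $\epsilon=0$.

In this limit, $\operatorname{Im}(\tau+i0)^{-1}=-\pi\,|v\cdot A|\,\delta(v\cdot\ell)$. On the support of the $\delta$ function, $G=-f\,v\cdot(\ell-c)$, so that

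$$
\operatorname{Im}\mathcal E^\mu=\pi N^{\mu\nu}(\ell-c)_\nu,\qquad
N^{\mu\nu}=\int d^2v\;f\,|v\cdot A|\,v^\mu v^\nu\,\delta(v\cdot\ell).
$$

At $\ell=c$, the imaginary part vanishes for every $A$. The Jacobian at $(U,c,0)$ is therefore block triangular, and it suffices to check two blocks.

The derivative of $\operatorname{Re}\mathcal E_\perp$ with respect to $A$ is $M-\rho$ restricted to $U^\perp$. It is invertible because $\rho$ is a simple eigenvalue.

The derivative of $\operatorname{Im}\mathcal E_\perp$ with respect to $\ell$ is $\pi N$, acting on the tangent space $c^\perp$ and followed by projection along $U$. The form $N$ is positive semidefinite. Its kernel is spanned by $c$, because the null vectors on the crossing circle span $c^\perp$. Since $c\notin c^\perp$, $N$ maps $c^\perp$ isomorphically onto itself. The projection along $U$ is injective on $c^\perp$ if $c\cdot U\ne0$. This is our assumption, because $D^\mu=M^{\mu\nu}c_\nu$ implies $D\cdot U=\rho\,c\cdot U$.

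The implicit function theorem now gives $A(\epsilon)$ and $\ell(\epsilon)$ for small $\epsilon\ge0$, with $\kappa\to\rho\neq0$ and an invertible Jacobian. At fixed $\epsilon>0$, the denominator in Eq. (19) is bounded away from zero on the sphere. Hence $\mathcal E$ and its derivatives depend continuously on $G$ in the norm $\|G\|$, and a second application of the theorem proves persistence.

## APPENDIX B: DEGREE ARGUMENT FOR THE SLOW SYSTEM

We use the homotopy invariance, additivity, and product formula of the Brouwer degree, and the fact that a nonzero degree implies a zero [18]. By dominated convergence, $\mathcal F$ is continuous for $q\ne0$.

Pairing the modes $\pm\omega$ in Eq. (21) gives

$$
p\cdot\operatorname{Im}\mathcal F=-4\int_{\omega>0,\,v}\frac{\omega G\,x^2\,(v\cdot p)^2}{[x^2+(v\cdot p-\omega)^2]\,[x^2+(v\cdot p+\omega)^2]} .
\tag{B1}
$$

This has the strict sign $-\sigma$ whenever $p\neq0$ and $q\ne0$. At $p=0$, $\mathcal F$ is real and equals

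$$
\Phi^\mu(q)=q^\mu-T_q^{\mu\nu}q_\nu,\qquad
T_q^{\mu\nu}=\int_{\omega,v}\frac{\omega G\,v^\mu v^\nu}{\omega^2+x^2}.
$$

Since $\Phi-q$ is bounded, $\Phi$ has degree $+1$ on a large Euclidean ball $|q|<r_2$. Since $T_q\to T$ as $q\to0$, it has degree $\operatorname{sgn}\det(1-T)=-1$ on a small ball $|q|<r_1$. Its degree on the shell between them is therefore 2.

On the domain $|p|<1$, $r_1<|q|<r_2$, we interpolate linearly between $(\operatorname{Re}\mathcal F,\operatorname{Im}\mathcal F)$ and $(\Phi(q),-\sigma\hat p)$, where $\hat p=(p^0,-\vec p)$ and so $p\cdot\hat p=|p|^2$. By Eq. (B1), the second component can vanish only at $p=0$. There the first component is $\Phi(q)$ throughout the interpolation. No zero touches the boundary, so $\mathcal F$ has degree $\pm2$ and must have a zero.

A change $\delta G$ alters each component of $\mathcal F$ by at most $\|\delta G\|$. For small $\|\delta G\|$ the degree is unchanged, which proves persistence.

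For necessity, take $\sigma=+1$. By Result 1 any soliton is slow, by Eq. (B1) it has $p=0$, and by Eq. (17) its $q$ is timelike. Thus $q$ is the timelike eigenvector of the positive form $T_q$, with eigenvalue 1. In the diagonalizing frame one sees that the timelike eigenvalue of a positive form is its minimum over timelike unit vectors. Since $T-T_q$ is positive definite, the timelike eigenvalue of $T$ exceeds 1. The other three are negative, so $\det(1-T)<0$.

## APPENDIX C: ABSENCE OF AXIAL SYMMETRY

An angle distribution transforms as a scalar when it is extended to the light cone with homogeneity degree $-3$. An infinitesimal boost $\vec u$ and rotation $\vec\varphi$ therefore change each term of Eq. (20) by that term times

$$
\vec b\cdot\vec u-(\vec b\cdot\vec v)(\vec u\cdot\vec v)-3\,\vec u\cdot\vec v+\vec b\cdot(\vec\varphi\times\vec v).
$$

The function $e^{(\vec b_1-\vec b_2)\cdot\vec v}$ is not rational on the sphere, so invariance requires this polynomial to vanish for both $\vec b_1$ and $\vec b_2$.

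Its even part, evaluated at $\vec v\perp\vec b$, gives $\vec b\cdot\vec u=0$. Then $(\vec b\cdot\vec v)(\vec u\cdot\vec v)$ vanishes identically, and so $\vec u=0$. The odd part requires $\vec\varphi$ to be parallel to both $\vec b_1$ and $\vec b_2$, and so $\vec\varphi=0$. The gas has no continuous Lorentz symmetry.
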